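# Deterministic Algorithms for Dynamic Submodular Cover and Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study submodular cover and submodular maximization when elements are inserted into and deleted from the ground set. The known algorithms with constant approximation and sublinear update time are randomized, and they assume that the updates are fixed in advance. We give deterministic algorithms. For all constants $\gamma,\epsilon>0$, they make $O(n^\gamma)$ oracle queries per update in the worst case. They maintain a $(1-\epsilon,O(1))$-bicriteria solution for weighted submodular cover and a constant-factor approximation for monotone maximization under a cardinality constraint. These bounds depend neither on the size of the solution nor on the range of the weights. The same data structure gives a deterministic constant-factor approximation for non-monotone maximization over a matroid of rank $k$, with $O(kn^\gamma)$ queries per update.

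## 1 Introduction

Submodular cover asks for a cheap set that attains the full value of a monotone submodular function (Wolsey, 1982). Submodular maximization asks for the most valuable set within a budget. In applications such as data summarization, the available elements keep changing, and it is too expensive to solve either problem again after each change.

**Definition 1.1 (Dynamic submodular cover and maximization).** Let $f:2^{\mathcal V}\to\mathbb R_{\ge0}$ be submodular and let $w:\mathcal V\to\mathbb R_{>0}$ be a weight function. A sequence of at most $n$ updates inserts and deletes elements of $\mathcal V$. Let $V_t$ be the set of elements present after $t$ updates. After each update, the algorithm must output a set $S\subseteq V_t$.

- In *cover*, $f$ is monotone and $\mathrm{OPT}=\min\{w(O):O\subseteq V_t,\ f(O)=f(V_t)\}$. The set $S$ is a *$(1-\epsilon,c)$-bicriteria solution* if $f(S)\ge(1-\epsilon)f(V_t)$ and $w(S)\le c\cdot\mathrm{OPT}$.
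- In *maximization*, $S$ must have at most $k$ elements, or be independent in a given matroid. Here $\mathrm{OPT}$ is the largest value of such a subset of $V_t$.

Banihashem et al. (2024b) introduced the dynamic cover problem. They obtained an expected $(1-O(\epsilon),O(1/\epsilon))$-bicriteria solution with polylogarithmic expected amortized update time. Their algorithm, like its predecessors for maximization, draws the solution at random from a large pool of similar elements. An oblivious adversary then rarely deletes an element of the solution. This protection disappears if the updates can depend on the output, as they do when selected items are consumed or withdrawn.

It is therefore natural to ask whether fast dynamic submodular optimization needs randomness at all. The standard deterministic options are poor:

- Recomputing the solution takes at least linear time.
- Keeping the best single element loses a factor of $k$.
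- Keeping one backup solution per deletion takes update time linear in the number of deletions (Mirzasoleiman et al., 2017).
- Merging summaries up a tree requires composable coresets, which lose a factor of roughly $\sqrt k$ even for coverage functions (Indyk et al., 2014).

### 1.1 Our Contribution

We show that a constant approximation can be maintained deterministically with an arbitrarily small polynomial update time. In the following theorems, $h$ is any integer with $1\le h\le\log_2 n$, and $\epsilon\in(0,1/2]$.

**Theorem 1.2 (Weighted cover).** *There is a deterministic algorithm for dynamic weighted submodular cover that maintains a $(1-\epsilon,(h/\epsilon)^{O(h)})$-bicriteria solution. It makes $n^{2/h}(\log n/\epsilon)^{O(h)}$ queries per update in the worst case.*

**Theorem 1.3 (Cardinality constraint).** *There is a deterministic algorithm for dynamic monotone submodular maximization that maintains a set of at most $k$ elements with value at least $(1-\epsilon)2^{-h}\,\mathrm{OPT}$. It makes $n^{1/h}(\log n/\epsilon)^{O(h)}$ queries per update in the worst case.*

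**Theorem 1.4 (Matroids, non-monotone objectives).** *Let $f$ be non-negative and submodular, but not necessarily monotone, and let the constraint be a matroid of rank $k$. There is a deterministic algorithm that maintains an independent set with value at least $2^{-O(h)}\,\mathrm{OPT}$. It makes $2^{O(h)}k\,n^{1/h}\log^2(2k)$ value and independence queries per update in the worst case.*

To our knowledge, no deterministic algorithm with constant approximation and sublinear update time was known for any of these problems. Since our algorithms are deterministic, their guarantees hold at every step, even against an adversary who sees their whole state.

Taking $h=2$ in Theorem 1.3 gives ratio $1/4-\epsilon$ with $\sqrt n\cdot\mathrm{poly}(\log n,1/\epsilon)$ queries per update. Taking $h\approx\sqrt{\log n/\log\log n}$ makes both the update time and the approximation factor $n^{o(1)}$ in Theorems 1.2 and 1.3, for fixed $\epsilon$. Against an oblivious adversary, the randomized algorithms remain faster and have better constants. We do not claim that our dependence on $h$ is optimal.

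In terms of techniques, the main new idea is a *filter tree*. Its leaves hold many disjoint backup solutions. Each internal node holds a small set of elements, each of which was rejected by all the node's children. A single query to this set can show that a new element is of little use to every solution below it. The set is only a certificate, so it remains valid when its elements are deleted.

Several ingredients come from earlier work:

- A tree of height one is essentially the cascade of Mirzasoleiman et al. (2017).
- The threshold test follows Badanidiyuru et al. (2014) and Norouzi-Fard et al. (2016).
- The parallel runs follow Lattanzi et al. (2020) and Banihashem et al. (2024b).
- To remove the dependence on the solution size, we combine filter trees with the doubling bucket sizes of Bogunovic et al. (2017) and Mitrović et al. (2017), and with the cup game of Dietz and Sleator (1987).

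## 2 Related Work

**Submodular cover.** The greedy algorithm gives a logarithmic approximation offline (Wolsey, 1982). Norouzi-Fard et al. (2016) gave a bicriteria streaming algorithm for unit weights, and Banihashem et al. (2024b) handled weights and deletions. Gupta and Levin (2020) study a different dynamic model, in which the function changes and the goal is small recourse.

**Submodular maximization.** Under a cardinality constraint, the ratio $1/2-\epsilon$ is achieved by Lattanzi et al. (2020), Monemizadeh (2020) and Banihashem et al. (2023a). Chen and Peng (2022) showed that exceeding $1/2$ takes polynomially many queries per update. They also gave a deterministic algorithm for insertions only.

For matroids, Dütting et al. (2023) and Banihashem et al. (2024a) obtained the ratio $1/4-\epsilon$, and Banihashem et al. (2026) recently did so with polylogarithmic update time. Non-monotone objectives are treated by Banihashem et al. (2023b) and Hajiaghayi (2026). All these fully dynamic algorithms are randomized and are analyzed against an oblivious adversary.

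**Deletion robust algorithms.** Here a summary must survive $d$ deletions. The deterministic constructions of Mirzasoleiman et al. (2017) and Mitrović et al. (2017) test each element against a number of partial solutions that grows linearly with $d$. A filter tree reduces this number to about $d^{1/h}$.

**Deterministic dynamic clustering.** For $k$-center, Bateni et al. (2023) give a deterministic $O(1/\gamma)$-approximation with update time $\tilde O(kn^\gamma)$. Our results have a similar form, but we have no triangle inequality with which to merge summaries.

## 3 Preliminaries

**Notation.** We write $w(X)=\sum_{v\in X}w(v)$ and $f(X\mid A)=f(A\cup X)-f(A)$, and we omit braces around single elements. An element is *live* if it is currently present. We drop the time index and write $V$ for $V_t$.

**Submodular functions.** Except in Appendix E, $f$ is monotone. We may then assume $f(\emptyset)=0$ by subtracting a constant. For every $M>0$, the truncation $\min\{f,M\}$ is also monotone and submodular. A monotone submodular function $\phi$ satisfies
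$$\phi(X\mid Z)\le\phi(A\mid Z)+\phi(X\mid Z\cup A).$$
Applying this repeatedly gives, for any sets $A_0,\dots,A_j$,
$$\phi(X\mid Z)\le\phi(A_0\mid Z)+\sum_{i=1}^{j}\phi(A_i\mid A_{i-1})+\phi(X\mid Z\cup A_0\cup\dots\cup A_j).\tag{1}$$

**Update time.** We count oracle queries, including those made to produce the output. As in Banihashem et al. (2024b), any subset of $\mathcal V$ may be queried. Our algorithms do query sets that contain deleted elements.

## 4 Dynamic Algorithm

### 4.1 Setting

The bound $n\ge4$ on the number of updates is known, and we may assume $k\le n$. An element that is inserted again is treated as a new copy, and a set of copies is evaluated on the underlying elements. For monotone $f$, this preserves monotonicity and submodularity.

The results extend to arbitrarily long sequences with $|\mathcal V|\le n$. Every $n$ updates, start a new instance. During each of the next $n$ updates, give it that update together with one of the older live elements, ignoring deletions of elements it has not received. The instance is then up to date and supplies the output for the following $n$ updates. Each instance sees at most $3n$ updates, and at most two are active at a time.

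### 4.2 Overview of the Algorithms

Suppose that we keep $n+1$ disjoint greedy solutions and give each new element to the first one that has a use for it. The first solution is then good for the whole input. If it loses an element, we discard it and redistribute its other elements. The drawback is that an insertion may have to test every solution.

To speed this up, we arrange the solutions as the leaves of a tree. Each internal node holds a greedy set of its own, called its *filter*, which uses a higher threshold than its children do. An element skips a subtree if its marginal gain with respect to the filter is small. It joins the filter only if it passes this test and is then rejected by every child.

Thus the skipped elements add little to the filter, and the filter adds little to the set held by any child. Following these relations down to a leaf shows that the leaf is a good solution. Only one filter per height enters the argument, so the loss depends on $h$ and not on $k$.

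### 4.3 Parallel Runs

The algorithm consists of independent *runs*. A run sees only the updates of the elements assigned to it, and $U$ denotes its live elements. It has the following parameters:

- caps $M\ge M'$, which define $\phi=\min\{f,M\}$ and $\psi=\min\{f,M'\}$;
- thresholds $\tau_0\le\dots\le\tau_{h-1}$ and an accuracy $\delta$;
- an integer $\kappa$ with $0\le\kappa\le n$;
- a bound $K$ on the size of any set of its elements that has weight at most $M/\tau_0$.

After each update, a run exposes ordered sets $A_0,\dots,A_{h-1}$ and a *patch* $P\subseteq U$ of at most $\kappa$ elements. Runs and their nodes are created when first used.

**Cover.** There is one run for each triple $(M,B,c)$, where $M$ and $B$ are powers of two and $c\in\{1,\dots,h\}$. For a given $B$, an element $v$ is *cheap* if $w(v)\le B/n$. It is in *class $c$* if $Bn^{-c/h}<w(v)\le Bn^{-(c-1)/h}$. Set
$$\delta=\frac{\epsilon}{4h^2},\quad\tau_i=\frac{\delta^{h-i}M}{B},\quad M'=M,\quad\kappa=\lfloor n^{(c-1)/h}\rfloor,\quad K=\delta^{-h}n^{c/h}.$$
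The run receives the elements of class $c$ with $\tau_0w(v)\le f(v)\le M$.

To produce the output, query $f(V)$, and return $\emptyset$ if it is zero. Otherwise let $M$ be the power of two with $f(V)\le M<2f(V)$. By binary search, find the least weight $W$ such that the live elements of weight at most $W$ have value $f(V)$. Then $W\le\mathrm{OPT}\le nW$.

For each power of two $B\in[W,2nW]$, form a candidate $S_B$. It consists of the live cheap elements and the sets $(A_0\cap U)\cup P$ of the $h$ runs $(M,B,c)$. Return the cheapest candidate with value at least $(1-\epsilon)f(V)$.

**Maximization.** All weights are $1$ and $\delta=\epsilon/3$. There is one run for each power $M$ of $1+\delta$, with
$$\tau_i=\frac{2^{i-h}M}{k},\quad M'=2^{-h}M,\quad\kappa=\lfloor\delta k\rfloor,\quad K=2^hk.$$
The run receives the elements with $\tau_0\le f(v)\le2M$.

Let $\mu$ be the largest value of a live element, and return $\emptyset$ if there is none or $\mu=0$. For each run with $M\in[\mu/(1+\delta),k\mu]$, let $A_0'$ consist of the first $\min\{k,|A_0|\}$ elements of $A_0$. Put $Z=(A_0'\cap U)\cup P$.

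If $|Z|=k+e$ with $e>0$, choose $\lceil1/\delta\rceil$ disjoint subsets of $Z$ of size $e$. These exist because $e\le\delta k$. Remove the one whose removal loses the least value. Return the best of the resulting sets.

### 4.4 Data Structure Construction

A *filter tree* is a complete $b$-ary tree of height $h$, whose leaves have height $0$. Every node other than the root stores the elements that have been *placed* there. It also has a test that *accepts* or *rejects* a given element without changing any state. An element placed at the root is *discarded*. All nodes are initially *open*. A node may later be *closed*, and it then stays closed.

Each run has one filter tree, with $b=\lceil(n+1)^{1/h}\rceil$ and $N=b^h>n$ leaves. We close at most one leaf per update, so some leaf is always open.

A node of height $i$ stores an ordered set $A$ and uses the *threshold test*:
$$\text{accept }v\iff\phi(v\mid A)\ge\tau_i\,w(v).$$
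An element placed at the node is appended to $A$, with one exception for leaves described in Section 4.7.

The run exposes the sets $A_0,\dots,A_{h-1}$ stored on the path from the leftmost open leaf towards the root, indexed by height.

### 4.5 Insertion

An inserted element is routed from the root, using at most $hb$ tests.

```
ROUTE(v):
    u ← root
    while u is not a leaf and some open child of u accepts v:
        u ← the leftmost open child of u that accepts v
    place v at u
```

### 4.6 Deletion

A deleted element is marked, but stays where it was placed. Deletions are repaired by closing leaves.

```
CLOSE(ℓ):
    close the leaf ℓ
    going upwards, close each ancestor that has no open child
    for each live element v placed at a node just closed:
        ROUTE(v)
```

In the *immediate mode*, we call CLOSE$(\ell)$ whenever an element placed at an open leaf $\ell$ is deleted, and the patch $P$ is empty. An update then takes $O(h^2Kb)$ queries. This already suffices when $K$ is small.

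### 4.7 Choice of Phase Length

When $K$ is large, we cannot afford to close a leaf after each deletion. We therefore protect each leaf with a small *guard*. Put
$$L=\lceil\log_2n\rceil+1,\qquad\xi=\frac{\delta}{hL},\qquad\Lambda=\lceil2^{h+3}L\,\xi^{-h}\rceil,\qquad H=\lceil1+\ln N\rceil.$$
The following lemma is proved in Appendix D.

**Lemma 4.1 (Guard).** *For each integer $r$ with $1\le r\le n$, there is a deterministic procedure that is offered elements one at a time and either keeps or releases each of them. It makes $O(hLr^{1/h})$ queries per element. At all times, the set $G$ of kept elements has size at most $\Lambda r$, and*
$$\psi(X\mid G\setminus D)\le\delta M'$$
*for every set $D$ of at most $r$ elements and every set $X$ of at most $r$ released elements.*

Let
$$d=\left\lfloor\frac{\kappa}{(H+2)\Lambda+2}\right\rfloor.$$
If $d=0$, the run uses the immediate mode. Otherwise it uses the *phased mode*, which we now describe.

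Each leaf has a guard with $r=(H+2)d$. The leaf still applies the threshold test with its set $A$. An element placed at the leaf is offered to the guard, and it is appended to $A$ only if the guard releases it. Elements kept by the guard also count as placed at the leaf.

Let $U_s$ be the live set of the run after its $s$-th update. For each positive multiple $s$ of $d$, *batch $s$* performs the following steps, with liveness always referring to $U_s$.

1. Record the deletions among updates $s-d+1,\dots,s$. The *damage* of an open leaf is the number of elements placed there that are not in $U_s$.
2. Call CLOSE on an open leaf of largest damage.
3. Route the elements of $U_s\setminus U_{s-d}$.
4. Save the sets $A_0,\dots,A_{h-1}$ on the path of the leftmost open leaf, and the set $G$ kept by that leaf's guard.

The queries of batch $s$ are spread evenly over updates $s+1,\dots,s+d$. At time $t$, the run exposes the sets saved by the last completed batch $s$, together with the patch
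$$P=(G\cap U_t)\cup(U_t\setminus U_s).$$
Before the first batch completes, we take $s=0$ and all saved sets empty. In all cases, $t-s<2d$.

## 5 Theoretical Analysis

Theorems 1.2 and 1.3 follow from the next two theorems. The proof of Theorem 1.4 uses the same tree with a different test and appears in Appendix E.

**Theorem 5.1.** *After every update, the cover algorithm returns a $(1-\epsilon,\,2+2h+2h(4h^2/\epsilon)^h)$-bicriteria solution. The maximization algorithm returns a set of at most $k$ elements with value at least $(1-\epsilon)2^{-h}\,\mathrm{OPT}$.*

*Proof.* For cover, the values of $B$ that we try include the one with $\mathrm{OPT}\le B<2\,\mathrm{OPT}$. Lemma B.1 shows that its candidate satisfies both bounds. For maximization, $\mu\le\mathrm{OPT}\le k\mu$, so the runs that we try include the one with $M\le\mathrm{OPT}<(1+\delta)M$. Lemma B.2 applies to that run. ∎

**Theorem 5.2.** *In the worst case, an update takes $n^{2/h}(\log n/\epsilon)^{O(h)}$ queries for cover and $n^{1/h}(\log n/\epsilon)^{O(h)}$ queries for maximization.*

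*Proof.* By Lemma C.1, a run makes
$$\Big(1+\frac{K}{\kappa+1}\Big)\,n^{1/h}(\log n/\delta)^{O(h)}$$
queries for each update that it sees. One query for $f(v)$ determines the runs that receive $v$.

For cover, $K/(\kappa+1)\le\delta^{-h}n^{1/h}$. An element lies in some class for $O(\log n)$ values of $B$. For each of these, it is received only when $f(v)\le M\le n\delta^{-h}f(v)$. It therefore belongs to $O(\log n\cdot\log(n\delta^{-h}))$ runs. Producing the output takes $O(\log n)$ queries.

For maximization, $K/(\kappa+1)\le2^h/\delta$, and an element belongs to $O((h+\log n)/\delta)$ runs. Producing the output takes $O(\delta^{-2}\log n)$ queries.

Since $h\le\log_2n$, both totals are as claimed. ∎

The proofs in Appendix B use the invariants stated in Appendix A and proved in Appendix D.

## 6 Conclusion

We showed that dynamic submodular cover and maximization admit deterministic constant-factor algorithms with worst-case update time $n^\gamma$, for every constant $\gamma>0$. Our loss is exponential in $1/\gamma$, and we leave open whether it can be made polynomial. It would also be interesting to remove the factor $k$ from the update time for matroids.

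## References

- Badanidiyuru, A., Mirzasoleiman, B., Karbasi, A., and Krause, A. Streaming submodular maximization: Massive data summarization on the fly. KDD, 2014.
- Banihashem, K., Biabani, L., Goudarzi, S., Hajiaghayi, M., Jabbarzade, P., and Monemizadeh, M. Dynamic constrained submodular optimization with polylogarithmic update time. ICML, 2023a.
- Banihashem, K., Biabani, L., Goudarzi, S., Hajiaghayi, M., Jabbarzade, P., and Monemizadeh, M. Dynamic non-monotone submodular maximization. NeurIPS, 2023b.
- Banihashem, K., Biabani, L., Goudarzi, S., Hajiaghayi, M., Jabbarzade, P., and Monemizadeh, M. Dynamic algorithms for matroid submodular maximization. SODA, 2024a.
- Banihashem, K., Goudarzi, S., Hajiaghayi, M., Jabbarzade, P., and Monemizadeh, M. A dynamic algorithm for weighted submodular cover problem. ICML, 2024b.
- Banihashem, K., Goudarzi, S., Hajiaghayi, M., Jabbarzade, P., and Monemizadeh, M. From linear to polylogarithmic: Dynamic submodular maximization over matroids. arXiv:2610.35131, 2026.
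- Bateni, M., Esfandiari, H., Fichtenberger, H., Henzinger, M., Jayaram, R., Mirrokni, V., and Wiese, A. Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries. SODA, 2023.
- Bogunovic, I., Mitrović, S., Scarlett, J., and Cevher, V. Robust submodular maximization: A non-uniform partitioning approach. ICML, 2017.
- Chakrabarti, A. and Kale, S. Submodular maximization meets streaming: Matchings, matroids, and more. Mathematical Programming, 2015.
- Chekuri, C., Gupta, S., and Quanrud, K. Streaming algorithms for submodular function maximization. ICALP, 2015.
- Chen, X. and Peng, B. On the complexity of dynamic submodular maximization. STOC, 2022.
- Dietz, P. and Sleator, D. Two algorithms for maintaining order in a list. STOC, 1987.
- Dütting, P., Fusco, F., Lattanzi, S., Norouzi-Fard, A., and Zadimoghaddam, M. Fully dynamic submodular maximization over matroids. ICML, 2023.
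- Gupta, A. and Levin, R. Fully-dynamic submodular cover with bounded recourse. FOCS, 2020.
- Gupta, A., Roth, A., Schoenebeck, G., and Talwar, K. Constrained non-monotone submodular maximization: Offline and secretary algorithms. WINE, 2010.
- Hajiaghayi, M. Fully dynamic unconstrained submodular maximization. arXiv:2610.38865, 2026.
- Han, K., Cao, Z., Cui, S., and Wu, B. Deterministic approximation for submodular maximization over a matroid in nearly linear time. NeurIPS, 2020.
- Indyk, P., Mahabadi, S., Mahdian, M., and Mirrokni, V. Composable core-sets for diversity and coverage maximization. PODS, 2014.
- Lattanzi, S., Mitrović, S., Norouzi-Fard, A., Tarnawski, J., and Zadimoghaddam, M. Fully dynamic algorithm for constrained submodular optimization. NeurIPS, 2020.
- Mirzasoleiman, B., Karbasi, A., and Krause, A. Deletion-robust submodular maximization: Data summarization with "the right to be forgotten". ICML, 2017.
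- Mitrović, S., Bogunovic, I., Norouzi-Fard, A., Tarnawski, J., and Cevher, V. Streaming robust submodular maximization: A partitioned thresholding approach. NeurIPS, 2017.
- Monemizadeh, M. Dynamic submodular maximization. NeurIPS, 2020.
- Norouzi-Fard, A., Bazzi, A., Bogunovic, I., El Halabi, M., Hsieh, Y.-P., and Cevher, V. An efficient streaming algorithm for the submodular cover problem. NeurIPS, 2016.
- Wolsey, L. An analysis of the greedy algorithm for the submodular set covering problem. Combinatorica, 1982.

## A Invariants

After each update, the sets exposed by a run satisfy the following four invariants.

- **Density invariant.** Every prefix $A'$ of $A_i$ satisfies $\phi(A')\ge\tau_iw(A')$. In particular, $w(A_i)\le M/\tau_i$.
- **Chain invariant.** For $1\le i\le h-1$, every $v\in A_i$ satisfies $\phi(v\mid A_{i-1})\le\tau_{i-1}w(v)$.
- **Filter invariant.** Every $v\in U\setminus P$ satisfies $\phi(v\mid A_i)\le\tau_iw(v)$ for some $i$.
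- **Patch invariant.** We have $P\subseteq U$, $|P|\le\kappa$, and $\psi(A_0\setminus U\mid P)\le\delta M'$.

## B Approximation guarantee

**Lemma B.1.** *In the cover algorithm, suppose that $f(V)\le M<2f(V)$ and $\mathrm{OPT}\le B<2\,\mathrm{OPT}$. Then $f(S_B)\ge(1-\epsilon)f(V)$ and $w(S_B)\le(1+h+h\delta^{-h})B$.*

*Proof.* Let $O$ be an optimal cover. Every $v\in O$ has $w(v)\le B$ and $f(v)\le M$. So $v$ is either cheap, in which case $v\in S_B$, or it lies in some class. Let $O_c$ be the part of $O$ in class $c$. Consider the run $(M,B,c)$ and put $Z_c=(A_0\cap U)\cup P$.

We bound the three parts of (1). First, since $\psi=\phi$, the patch invariant gives
$$\phi(A_0\mid Z_c)\le\phi(A_0\setminus U\mid P)\le\delta M.$$
Second, the chain and density invariants give, for $1\le i\le h-1$,
$$\phi(A_i\mid A_{i-1})\le\tau_{i-1}w(A_i)\le\frac{\tau_{i-1}}{\tau_i}M=\delta M.$$
Third, every $v\in O_c\setminus P$ satisfies $\phi(v\mid A_i)\le\tau_iw(v)$ for some $i$. If $v\in U$, this is the filter invariant. Otherwise it holds because $f(v)<\tau_0w(v)$. Hence
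$$\phi(O_c\mid Z_c\cup A_0\cup\dots\cup A_{h-1})\le\tau_{h-1}w(O_c)\le\delta M.$$

By (1), $\phi(O_c\mid Z_c)\le(h+1)\delta M$. Summing over the classes,
$$f(S_B)\ge\phi(O)-\sum_{c=1}^h\phi(O_c\mid Z_c)\ge f(V)-2h^2\delta M\ge(1-\epsilon)f(V).$$

The live cheap elements weigh at most $B$ in total. In each run, $w(A_0)\le M/\tau_0=\delta^{-h}B$ and $w(P)\le\kappa Bn^{-(c-1)/h}\le B$. This gives the bound on $w(S_B)$. ∎

**Lemma B.2.** *In the maximization algorithm, the run with $M\le\mathrm{OPT}<(1+\delta)M$ produces a set of at most $k$ elements with value at least $(1-\epsilon)2^{-h}\,\mathrm{OPT}$.*

*Proof.* Recall that $M'=2^{-h}M$, so $\tau_ik=2^iM'$. We first show that
$$\phi(A_0'\cup P)\ge M'.\tag{2}$$

Suppose that some $A_j$ has at least $k$ elements, and take the least such $j$. If $j=0$, then (2) follows from the density invariant. If $j\ge1$, then $A_0'=A_0$. Let $X$ consist of the first $k$ elements of $A_j$. The sets $A_1,\dots,A_{j-1},X$ each have at most $k$ elements. By the density invariant, (1) and the chain invariant,
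$$2^jM'\le\phi(X)\le\phi(A_0)+\sum_{i=0}^{j-1}\tau_ik=\phi(A_0)+(2^j-1)M'.$$
This gives (2).

Now suppose that every $A_j$ has fewer than $k$ elements, so that again $A_0'=A_0$. Let $O$ be an optimal solution. Every live element has value at most $\mathrm{OPT}<2M$, so a live element outside $U$ has value below $\tau_0$. Together with the filter invariant, this shows that each $v\in O\setminus P$ has $\phi(v\mid A_i)\le\tau_{h-1}$ for some $i$. By (1) with $Z=A_0\cup P$,
$$2^hM'=\phi(O)\le\phi(A_0\cup P)+\sum_{i=0}^{h-2}\tau_ik+\tau_{h-1}k=\phi(A_0\cup P)+(2^h-1)M'.$$
This gives (2) as well.

By (2), $\psi(A_0'\cup P)=M'$. The patch invariant then shows that $Z=(A_0'\cap U)\cup P$ satisfies
$$f(Z)\ge M'-\psi(A_0'\setminus U\mid P)\ge(1-\delta)M'.$$

If $Z$ must be trimmed, submodularity shows that the losses from removing each of the $\lceil1/\delta\rceil$ disjoint subsets sum to at most $f(Z)$. So the smallest loss is at most $\delta f(Z)$. The final value is at least
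$$(1-\delta)^2M'\ge\frac{(1-\delta)^2}{1+\delta}\,2^{-h}\,\mathrm{OPT}\ge(1-3\delta)2^{-h}\,\mathrm{OPT}.\qquad∎$$

## C Query complexity

**Lemma C.1.** *A run makes $\big(1+\frac{K}{\kappa+1}\big)n^{1/h}(\log n/\delta)^{O(h)}$ queries per update in the worst case.*

*Proof.* We have $b=O(n^{1/h})$ and $\Lambda=(\log n/\delta)^{O(h)}$. Since $N\le2^h(n+1)$, we also have $H=O(\log n)$. Each element appended to the set $A$ of a node increases $\phi(A)\le M$ by at least $\tau_0$ times its weight. Hence $|A|\le K$.

In the immediate mode, an update routes at most $1+hK$ elements, at a cost of $O(hb)$ queries each. This mode is used only when $\kappa+1\le(H+2)\Lambda+2$. So $K=O(H\Lambda)\cdot K/(\kappa+1)$, and the bound follows.

In the phased mode, a batch routes at most $d+hK+\Lambda(H+2)d$ elements. Each costs $O(hLn^{1/h})$ queries, including the offer to a guard. The batch is spread over $d$ updates, and $d=\Omega((\kappa+1)/(H\Lambda))$ because $d\ge1$. The bound follows again. ∎

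## D Invariant proofs

We begin with a property of the tree that holds for any choice of tests.

**Lemma D.1.** *Consider a filter tree with no routing pending. Let $u_0$ be an open leaf, and let $u_i$ be its ancestor of height $i$.*

1. *For $1\le i\le h$, every element placed at $u_i$ was rejected by $u_{i-1}$.*
2. *If $u_0$ is the leftmost open leaf, then every live element is placed at $u_0$ or has been rejected by one of $u_0,\dots,u_{h-1}$.*

*Proof.* The nodes $u_0,\dots,u_h$ are open now, so they have always been open. An element is placed at an internal node only after all its open children have rejected it. This proves part 1.

For part 2, consider the last call to ROUTE$(v)$ for a live element $v$. It placed $v$ at a node that is still open, since otherwise $v$ would have been routed again. The call started at $u_h$. Suppose that it reached $u_i$ with $i\ge1$.

Every left sibling of $u_{i-1}$ is now closed, along with all its descendants. So the call did not move to such a sibling. Therefore $u_{i-1}$ either rejected $v$, or accepted it and the call moved there. By induction, either some node on the path rejected $v$, or $v$ was placed at $u_0$. ∎

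**Proof of Lemma 4.1.** Let $J=\lceil\log_2r\rceil$, so that $J+1\le L$. The guard consists of filter trees $T_0,\dots,T_J$ of height $h$, in which no node is ever closed. The tree $T_j$ has branching factor $b_j=\lceil2^{(J+1-j)/h}\rceil\ge2$. Its number of leaves is therefore between $2^{J+1-j}$ and $2^{h+J+1-j}$.

The nodes of $T_j$ use the threshold test for $\psi$ with unit weights. The threshold at height $i$ is
$$\sigma_{j,i}=\xi^{h-i}M'/2^j.$$
An offered element is routed in $T_0$. If $T_j$ discards it, it is routed in $T_{j+1}$. It is released if $T_J$ discards it, and kept otherwise. This takes $O(hLr^{1/h})$ queries.

A node of height $i$ in $T_j$ stores at most $M'/\sigma_{j,i}\le2^j\xi^{-h}$ elements. A tree has at most twice as many nodes as leaves, and $2^{J+1}\le4r$. Hence
$$|G|\le L\cdot2^{h+1}\cdot2^{J+1}\xi^{-h}\le\Lambda r.$$

Let $A$ be the set stored at any leaf of $T_j$, and let $X$ be a set of at most $2^j$ elements discarded by $T_j$. Apply (1) to the sets on the path of that leaf. By Lemma D.1(1),
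$$\psi(X\mid A)\le\sum_{i=1}^{h-1}\sigma_{j,i-1}\frac{M'}{\sigma_{j,i}}+\sigma_{j,h-1}2^j=h\xi M'.\tag{3}$$

Fix $D$ with $|D|\le r$. We claim that every such $X$ satisfies
$$\psi(X\mid G\setminus D)\le(j+1)h\xi M'.$$
We use induction on $j$. The leaves of $T_j$ store disjoint sets, so one of these sets $A$ has $|A\cap D|\le r/2^{J+1-j}\le2^{j-1}$. Since $A\subseteq G$,
$$\psi(X\mid G\setminus D)\le\psi(A\cap D\mid G\setminus D)+\psi(X\mid A).$$
The last term is at most $h\xi M'$ by (3). If $j=0$, then $A\cap D$ is empty. If $j\ge1$, then $A\cap D$ consists of at most $2^{j-1}$ elements discarded by $T_{j-1}$, so the first term is at most $jh\xi M'$ by induction. This proves the claim.

The lemma is the case $j=J$, because $r\le2^J$ and $(J+1)h\xi\le\delta$. ∎

The next lemma is the cup-game bound of Dietz and Sleator (1987). We include its proof for completeness.

**Lemma D.2.** *In the phased mode, every open leaf has damage at most $Hd$ at the end of each batch.*

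*Proof.* Regard closed leaves as having damage zero. A live element is placed at no more than one open node. So a batch adds at most $d$ to the total damage, and then resets a largest damage to zero.

We show that after each batch, for every $i\le N$, the $i$ largest damages have average at most
$$d\Big(1+\sum_{j=i+1}^{N}\frac1j\Big).$$
For $i=N$, this holds because there are fewer than $N$ batches.

For $i<N$, use induction on the number of batches. Take the $i$ most damaged leaves other than the one just closed, and add the leaf just closed. Before the batch, these $i+1$ leaves satisfied the bound for $i+1$. The batch raised their average by at most $d/(i+1)$. Removing the most damaged of them does not raise the average, so the bound for $i$ holds.

The case $i=1$ gives the lemma. ∎

**Lemma D.3.** *The invariants of Appendix A hold after every update.*

*Proof.* An element is appended to the set of a node only if it passes the threshold test for that set. This gives the density invariant.

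Stored sets only grow. So if a node of height $i$ has ever rejected $v$, its set $A$ satisfies $\phi(v\mid A)\le\tau_iw(v)$ from then on. The chain invariant thus follows from Lemma D.1(1).

In the immediate mode, an open leaf contains only live elements. So $A_0\subseteq U$, and the patch invariant holds with $P=\emptyset$. The filter invariant follows from Lemma D.1(2), since elements of $A_0$ have zero marginal gain with respect to $A_0$.

In the phased mode, let $t$ be the current time and let $s$ be the last completed batch. Let $u_0$ be the leftmost open leaf at the end of that batch. An element of $U_t\setminus P$ lies in $U_s$ and not in $G$. Apply Lemma D.1(2) at the end of batch $s$. It shows that this element lies in $A_0$ or was rejected on the path of $u_0$. This gives the filter invariant.

For the patch invariant, first note that
$$|P|\le\Lambda(H+2)d+2d\le\kappa.$$
Let $D=(A_0\cup G)\setminus U_t$. By Lemma D.2 and $t-s<2d$, we have $|D|\le(H+2)d=r$. The set $A_0\setminus U_t$ is contained in $D$ and consists of elements released by the guard. Also, $G\setminus D\subseteq P$. Lemma 4.1 now gives
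$$\psi(A_0\setminus U_t\mid P)\le\psi(A_0\setminus U_t\mid G\setminus D)\le\delta M'.\qquad∎$$

## E Matroids and non-monotone objectives

In this appendix, $f$ is non-negative and submodular, and hence subadditive. For a set $X$, let $\mathrm{opt}(X)$ be the largest value of an independent subset of $X$. This function is monotone and subadditive. We ignore loops of the matroid. In the analysis, copies are identified with their underlying elements.

Put $\delta=1/(4\cdot11^h)$. There is one run for each power of two $M$, and it receives the elements with $\delta M/k\le f(v)\le2M$. Each run keeps a filter tree in the immediate mode, with the following test in place of the threshold test.

**The test.** We use the exchange rule of Chakrabarti and Kale (2015) and Chekuri et al. (2015). Following Gupta et al. (2010), we apply it twice to handle non-monotonicity.

A *stage* stores an ordered set $A$. Each $a\in A$ has a gain $g_a$, equal to its marginal value at the time it was appended. Let $W$ be the largest total gain of an independent subset of $A$. For $v\notin A$, let $\pi(v)$ be the largest $\lambda$ such that $\{a\in A:g_a\ge\lambda\}$ spans $v$. Set $\pi(v)=0$ if $A$ does not span $v$. With $g=f(v\mid A)$, the stage accepts $v$ if
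$$W<M,\qquad g\ge\delta M/k,\qquad\text{and}\qquad\pi(v)\le g/2.$$

The stage maintains an independent subset of largest total gain, sorted by gain. Binary search over its prefixes finds $\pi(v)$, and the element to exchange for $v$, with $O(\log(2k))$ independence queries. Appending $v$ increases $W$ by $g-\pi(v)\ge g/2$. Consequently,
$$|A|\le2k/\delta+1\qquad\text{and}\qquad f(A)\le f(\emptyset)+2W.\tag{4}$$
By submodularity, the maintained independent subset has value at least $f(\emptyset)+W$.

A node has two stages, with sets $A^1$ and $A^2$. It rejects any element of which it already stores a copy. It accepts any other element that one of its stages accepts. An element placed at the node is appended to the first stage that accepts it.

**Lemma E.1.** *Let $Y=A^1\cup A^2$ be the set placed at a node, and let $Z$ consist of $Y$ and all elements that the node has rejected. If $\mathrm{opt}(Y)<M$, then $\mathrm{opt}(Z)\le9\,\mathrm{opt}(Y)+2\delta M$.*

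*Proof.* Since $\mathrm{opt}(Y)<M$, both stages have always had $W<M$.

Consider one stage, with current set $A$. Let $X$ be an independent set such that the stage has rejected each element of $X\setminus A$ at some time. As $A$ grows, $f(v\mid A)$ can only decrease and $\pi(v)$ can only increase. So every $v\in X\setminus A$ now satisfies
$$f(v\mid A)\le\delta M/k+2\pi(v).$$

For each $\lambda>0$, the elements of $X\setminus A$ with $\pi(v)\ge\lambda$ are independent and are spanned by $\{a\in A:g_a\ge\lambda\}$. Their number is therefore at most the rank of that set. Integrating over $\lambda$ gives $\sum_{v\in X\setminus A}\pi(v)\le W$. Together with (4), this yields
$$f(X\cup A)\le f(A)+\delta M+2W\le f(\emptyset)+4W+\delta M\le4\,\mathrm{opt}(Y)+\delta M.\tag{5}$$

Now let $O\subseteq Z$ be independent, and put $O'=O\setminus A^1$. The first stage has rejected every element of $O'$. The second stage has rejected every element of $O'\setminus A^2$. So (5) applies to both $O\cup A^1$ and $O'\cup A^2$.

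Since $A^1$ and $A^2$ are disjoint, these two sets intersect in exactly $O'$. By submodularity and non-negativity,
$$f(O')\le f(O\cup A^1)+f(O'\cup A^2)\le8\,\mathrm{opt}(Y)+2\delta M.$$
Finally, $f(O)\le f(O')+f(O\cap A^1)$, and $f(O\cap A^1)\le\mathrm{opt}(Y)$. ∎

**Proof of Theorem 1.4.** Suppose that $\mathrm{OPT}>0$, and consider the run with $M\le\mathrm{OPT}<2M$. Let $u_0,\dots,u_{h-1}$ be the path of its leftmost open leaf. Let $Y_i$ and $Z_i$ be the sets of Lemma E.1 for $u_i$. All elements of $Y_0$ are live. By Lemma D.1, we have $Y_i\subseteq Z_{i-1}$ for $i\ge1$, and $U\subseteq Z_0\cup\dots\cup Z_{h-1}$.

We claim that $\mathrm{opt}(Y_0)\ge\delta M$. Suppose not. If $\mathrm{opt}(Y_i)\le11^i\delta M$ for some $i\le h-1$, then $\mathrm{opt}(Y_i)<M$, and Lemma E.1 gives $\mathrm{opt}(Z_i)\le11^{i+1}\delta M$. Since $Y_{i+1}\subseteq Z_i$, induction gives this bound for every $i\le h-1$.

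The live elements outside $U$ each have value below $\delta M/k$. They therefore contribute at most $\delta M$ to any independent set. By subadditivity,
$$\mathrm{OPT}\le\delta M+\sum_{i=0}^{h-1}11^{i+1}\delta M\le2\cdot11^h\delta M=M/2.$$
This contradicts $M\le\mathrm{OPT}$ and proves the claim.

To produce the output, we use the deterministic offline algorithm of Han et al. (2020). For a non-negative submodular function on $m$ elements and a matroid of rank at most $k$, it achieves the ratio $1/4-\eta$ with $O((m/\eta)\log(k/\eta))$ queries. We take $\eta=1/20$.

Let $\mu$ be the largest value of a live element. We apply the offline algorithm to the set $Y_0$ of each run with $M\in[\mu/2,k\mu]$, and return the best of the results and $\emptyset$. Either $\emptyset$ is optimal, or $\mu\le\mathrm{OPT}\le k\mu$ and the run considered above is among those tried. In the latter case, the output has value at least
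$$\delta M/5\ge\frac{\mathrm{OPT}}{40\cdot11^h}.$$

By (4), each node stores $O(k/\delta)$ elements. In one run, an update therefore routes $O(hk/\delta)$ elements, at a cost of $O(hn^{1/h}\log(2k))$ queries each. An element belongs to $O(\log(k/\delta))$ runs, and producing the output takes $O((k/\delta)\log^2(2k))$ queries. The total is $2^{O(h)}k\,n^{1/h}\log^2(2k)$. ∎
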